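\documentclass[a4paper]{amsart}
\usepackage{enumerate,amssymb,amsmath,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sli}{\mathfrak{sl}}
\newcommand{\one}{\mathbf 1}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
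\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\title[Varieties having globally generated tangent bundle]{Projective Varieties in Positive Characteristic having Globally Generated Tangent Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety over an algebraically closed field of
characteristic $p>3$. Suppose that its tangent bundle is globally generated,
that is, every tangent vector extends to a vector field on $X$. We prove that
$X$ is a flag variety if its Euler characteristic is nonzero, and also if $X$
is an ordinary Fano variety. Over the complex numbers the corresponding
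statements follow from the theorem of Borel and Remmert, but in characteristic
$p$ vector fields need not come from a smooth group of automorphisms. The
result answers the Campana--Peternell question in characteristic $p$ for these
varieties, in every dimension.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth connected projective variety over an algebraically closed
field $k$. We call $X$ a \emph{flag variety} if $X\cong G/P$, where $G$ is a
semisimple algebraic group and $P$ is a reduced parabolic subgroup. The
tangent bundle $T_X$ of a flag variety is globally generated. In
characteristic $0$, conversely, global generation of $T_X$ makes $X$
homogeneous, and by Borel and Remmert \cite{BR} it is then the product of an
abelian variety and a flag variety. In characteristic $p$ the complete
varieties that are homogeneous under a smooth group are also understood; see
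\cite{Sancho,BMS}. The missing step is the passage from vector fields to such
a group. The automorphism group scheme of $X$ may be nonreduced, and a priori
the Lie algebra $H^0(X,T_X)$ might be nilpotent, or of Cartan type.

This step is a special case of a wider problem. Campana and Peternell
\cite{CP} conjectured that every complex Fano manifold with nef tangent bundle
is a flag variety, and a proof has been announced by Jiang and Li \cite{JL}.
The same question in characteristic $p$ is posed in \cite{Wat} and
\cite[Question 1.8]{KW}. There the answer is known to be positive for ample
$T_X$ \cite{Mori}, in dimension at most $3$ \cite{Wat}, in dimension $4$ if
the Picard number exceeds $1$ \cite{TW}, and if the Frobenius morphism lifts
modulo $p^2$, in which case $X$ is a product of projective spaces \cite{KW}.
At the opposite extreme, Mehta and Srinivas \cite{MS} showed that an ordinary
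variety with trivial tangent bundle is an \'etale quotient of an abelian
variety. Here $X$ is \emph{ordinary} if $H^i(X,d\Omega_X^j)=0$ for all $i,j$;
see \cite{BK}.

We write $e(X)$ for the Euler characteristic of $X$, which is the degree of
the top Chern class of $T_X$. Flag varieties are ordinary Fano varieties with
$e(X)>0$. Our main result is a converse, with no restriction on the dimension
and no lifting hypothesis.

\begin{theorem}\label{th:main}
Let $k$ be an algebraically closed field of characteristic $p>3$, and let $X$
be a smooth connected projective variety over $k$ with globally generated
tangent bundle. Suppose that $e(X)\ne0$, or that $X$ is Fano and ordinary.
Then $X$ is a flag variety.
\end{theorem}

Whenever $T_X$ is nef, Kanemitsu and Watanabe \cite[Theorem 1.7]{KW} provide a
smooth morphism $X\to M$ with connected Fano fibres such that $T_M$ is
numerically flat. Vector fields descend to $M$. So, if $T_X$ is globally
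generated, then $T_M$ is globally generated and hence trivial. We obtain the
following form of the Borel--Remmert decomposition.

\begin{corollary}\label{cor:BR}
Suppose that $p>3$, that $T_X$ is globally generated, and that some fibre of
$X\to M$ is ordinary or has nonzero Euler characteristic. Then $X$ is the
product of $M$ and a flag variety.
\end{corollary}

We do not settle the question for arbitrary nef tangent bundles, or for
$p=2,3$. Nor do we exclude a Fano variety with globally generated tangent
bundle and $e(X)=0$. By Proposition \ref{prop:slopes}, such a variety over
$\overline\F_p$ would have nonzero odd cohomology, all of it supersingular.

The paper is arranged as follows. In Section \ref{sec:lie} we use the action
of vector fields on a line bundle to find a nonzero semisimple quotient of
their Lie algebra. In Section \ref{sec:one} we treat toral rank one, where
this quotient is $\sli_2$ or the Witt algebra, and show that only the
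projective line survives. In Section \ref{sec:gen} these projective lines are
assembled into a root system, which proves the theorem for $e(X)\neq0$. In
Section \ref{sec:ord} we reduce the ordinary case to this one. That reduction
follows the argument of \cite[Theorem 2.1]{JL}, with Frobenius slopes in place
of Hodge types and perverse sheaves in place of the Hodge--Riemann relations.

The following conventions are in force from here on.

\begin{notation}
The field $k$ is algebraically closed of characteristic $p>3$, and Lie
algebras are finite-dimensional. If a Lie algebra $\fa$ acts on $X$ by vector
fields, $\fa_x$ denotes the subalgebra of elements vanishing at $x$. If $\fa$
generates $T_X$, then $\{(x,\xi)\mid\xi\in\fa_x\}$ is a vector bundle over $X$
of total dimension $\dim\fa$, and its projection to $\fa$ is proper of degree
$e(X)$. (For $G/B$ this is the Grothendieck--Springer map.) Thus $e(X)\ne0$ if
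and only if every element of $\fa$ has a zero, and if and only if some element
has an isolated zero. We call $(X,\fa)$ a \emph{transitive pair} if
$e(X)\ne0$ and $\fa$ is a restricted subalgebra of $H^0(X,T_X)$ that generates
$T_X$.

For restricted Lie algebras we refer to \cite[Chapter 2]{SF}. An element $h$
is \emph{toral} if $h^{[p]}=h$, and the \emph{toral rank} is the largest
dimension of a torus. A torus has finitely many subtori and is generated,
under the $p$-map, by any element outside the proper ones. Tori lift along
surjections, and the centralizer of a maximal torus is nilpotent. A torus
$\fs\subseteq\fa$ corresponds to an action of the linearly reductive group
scheme $\mu_p^{\dim\fs}$. Hence its zero scheme $X^\fs$ is smooth, with
tangent spaces $(T_xX)^\fs$. If $\fa$ generates $T_X$, then the centralizer of
$\fs$ in $\fa$ generates the tangent bundle of $X^\fs$.
\end{notation}

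\section{Lie--Kolchin type results}\label{sec:lie}
In characteristic $0$, a solvable Lie algebra cannot generate the tangent
bundle of a Fano variety, by the Lie--Kolchin theorem. We need a substitute
for this fact. Until the end of Section \ref{sec:gen}, $(X,\fa)$ is a
transitive pair with $\dim X>0$. We first collect what we use from \cite{KW}.

\begin{lemma}\label{lem:KW}
The following statements hold.
\begin{enumerate}[\rm(i)]
\item $X$ is Fano, $H^1(X,\cO_X)=0$, and $\Pic X$ is free of finite rank
$\rho(X)$.
\item Every effective divisor on $X$ is nef.
\item A line bundle that has a connection belongs to $p\Pic X$.
\item There is a smooth surjection $X\to X_1$ with connected fibres such that
$\rho(X_1)=1$, and $X_1$ forms a transitive pair with the image of $\fa$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $T_M$ is trivial and all elements of $\fa$ have zeros, $M$ is a point. So
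$X$ is Fano. By \cite[Theorem 1.3, Corollary 1.4]{KW}, it is separably
rationally connected, $H^1(X,\cO_X)=0$, and numerically trivial line bundles
are trivial. This gives (i). The cone of curves is spanned by finitely many
rational curves, all of which are free, whence (ii).

The curvature of a connection on a line bundle is a section of $\Omega_X^2$.
If it vanishes, the $p$-curvature is a section of the Frobenius pull-back of
$\Omega_X^1$. Such sections vanish on very free curves, and so are zero. Now
(iii) follows by Cartier descent.

By \cite[Theorems 1.5, 1.6]{KW}, extremal rays have smooth contractions, whose
targets and fibres are Fano with nef tangent bundle. Iterating, we find $X_1$.
The elements of $\fa$ descend to $X_1$, generate $T_{X_1}$, and have zeros.
\end{proof}

Fix a basis $L_1,\dots,L_\rho$ of $\Pic X$. Let $\fg$ consist of the tuples
$(D_1,\dots,D_\rho)$, where $D_i$ is an operator on $L_i$ with
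$D_i(fs)=\xi(f)s+fD_i(s)$ for one and the same $\xi\in\fa$. As
$H^1(X,\cO_X)=0$, the restricted Lie algebra $\fg$ is an extension of $\fa$ by
a central torus $k^\rho$. It acts on every line bundle
$L=\bigotimes L_i^{m_i}$, and $\fg_x$ acts on the fibre of $L$ at $x$ by a
restricted character $\chi_{x,L}$. Together these characters form a regular
function $\chi_L$ on
\[
Z=\{(x,\xi)\in X\times\fg\mid\xi\in\fg_x\}.
\]

\begin{lemma}\label{lem:linear}
If $\chi_L$ is the pull-back of a linear form $\lambda$ on $\fg$, then
$L\in p\Pic X$.
\end{lemma}

\begin{proof}
Extend $\xi\mapsto\xi-\lambda(\xi)$ to an $\cO_X$-linear map from
$\fg\otimes\cO_X$ to differential operators on $L$. It vanishes on the kernel
of $\fg\otimes\cO_X\to T_X$, and so defines a connection.
\end{proof}

In this section and the next, $L$ is a fixed ample line bundle outside
$p\Pic X$, and $\one\in k^\rho$ is an element acting on $L$ as the identity.
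The equation $\chi_L=0$ defines a subbundle $Z_0$ of $Z$ of corank one. Its
image $\cH$ in $\fg$ is a closed irreducible cone with $\cH+k\one=\fg$ and
$\one\notin\cH$. So $\cH$ is a hypersurface, defined by an irreducible form
$Q$ with $Q(\one)\ne0$. Up to a scalar, $Q(\xi-\chi\one)$ is the minimal
polynomial, in the variable $\chi$, of $\chi_L$ over $k(\fg)$. Lemma
\ref{lem:linear} gives $\deg Q\ge2$.

The map $Z_0\to\fg$ is $\fg$-equivariant. Therefore the derivation of $k[\fg]$
induced by $\ad\eta$, for $\eta\in\fg$, multiplies $Q$ by a scalar. Evaluation
at $\one$ shows that the scalar is $0$, so $Q$ is $\fg$-invariant.

Take $m\equiv1\pmod p$ such that $L^m$ is globally generated. If
$(x,\xi)\in Z_0$, then $\xi$ maps every section of $L^m$ to a section
vanishing at $x$. Hence $Q$ divides the determinant of the $\fg$-module
$H^0(X,L^m)$, and so it divides the determinant of some composition factor
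$V$. Let $\fl$ be the image of $\fg$ in $\End(V)$ and put $\fm=\fl/k1$. Then
$Q$ is a polynomial on $\fl$, and $\fm$ is a restricted quotient of $\fa$.

\begin{lemma}\label{lem:arc}
Let $I$ be a subspace of $\fl$ such that $[I,I]\subseteq k1\subseteq I$ and
$(\ad c)^{p-1}\fl=0$ for all $c\in I$. If $\eta\in\fl$ satisfies
$[\eta,I]\subseteq I$, then every element of $[\eta,I]$ is nilpotent on $V$.
\end{lemma}

\begin{proof}
By Schur's lemma, each $c\in I$ satisfies $c^p=\lambda(c)^p1$ for some
$\lambda(c)\in k$. As $[I,I]$ is central and $p>2$, Jacobson's formula shows
that $\lambda$ is linear.

Suppose that $\lambda([\eta,c])=1$. Lift $c$ and $\eta$ to $\fg$, keeping
their names, and let $x$ be a zero of $c$. After subtracting a multiple of
$\one$ we have $(x,c)\in Z_0$. Then $c$ is singular on $V$, so $\lambda(c)=0$.

Over $k[u]/(u^p)$, the operator $\sum_{i<p}u^i\eta^i/i!$ is an automorphism of
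$X$ and of its line bundles. It carries $(x,c)$ to a $k[u]/(u^p)$-valued point
of $Z_0$ with second coordinate
\[
c(u)=\sum_{i<p}\frac{u^i}{i!}(\ad\eta)^ic .
\]
As $Z_0$ is smooth, this point lifts to $k[[u]]$. We obtain
$\hat c\in\fl[[u]]$ with $\det_V\hat c=0$ and
$\hat c\equiv c(u)+u^p\zeta\pmod{u^{p+1}}$ for some $\zeta\in\fl$. The
coefficients of $c(u)$ lie in $I$, and
$\sum_ic^i\zeta c^{p-1-i}=(\ad c)^{p-1}\zeta=0$. Consequently,
\[
\hat c^{\,p}\equiv c(u)^p=\lambda(c(u))^p1\equiv u^p1\pmod{u^{p+1}}.
\]
So $\hat c$ is invertible over $k((u))$, a contradiction.
\end{proof}

\begin{theorem}\label{th:ss}
The Lie algebra $\fm$ is nonzero and semisimple. In particular, $\fa$ is not
solvable.
\end{theorem}

\begin{proof}
As $Q$ is an irreducible form of degree at least $2$ on $\fl$, we have
$\fl\ne k1$. Let $I$ be the inverse image in $\fl$ of an abelian ideal of
$\fm$. Then $(\ad c)^3\fl=0$ for $c\in I$, so Lemma \ref{lem:arc} applies to
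every $\eta\in\fl$. In the notation of its proof, $\Ker\lambda$ is therefore
an ideal of $\fl$ consisting of nilpotent operators. Since $V$ is simple,
$\Ker\lambda=0$ and $I=k1$.
\end{proof}

Some restriction on $p$ is needed here: for $p=2$ the commuting vector fields
$\pd_z$ and $z^2\pd_z$ generate the tangent bundle of $\PP^1$.

\begin{proposition}\label{prop:isol}
If $\ft$ is a maximal torus of $\fg$, then $X^\ft$ has an isolated point.
Moreover, the extension $k(Z)/k(\fg)$ is separable.
\end{proposition}

\begin{proof}
Let $\fh$ be the centralizer of $\ft$. For large $N$, the morphism
$\xi\mapsto\xi^{[p]^N}$ maps $\fh$ onto $\ft$. So the semisimple part of a
general $\xi\in\fh$ generates $\ft$, and the zeros of $\xi$ lie in $X^\ft$.
Having a zero on a given component of $X^\ft$ is a closed condition. Hence
there is a component on which every element of $\fh$ has a zero. It forms a
transitive pair with the image of the nilpotent Lie algebra $\fh$, and so is a
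point $x$ by Theorem \ref{th:ss}. If $\xi\in\ft$ generates $\ft$, then $x$ is
a reduced isolated zero of $\xi$, so $Z\to\fg$ is \'etale at $(x,\xi)$.
\end{proof}

The last result of this section removes base points. Let $G$ be a semisimple
group of adjoint type. We say that a Lie algebra $\fc$ is \emph{of type $G$}
if $[\Lie G,\Lie G]\subseteq\fc\subseteq\Lie G$. Then $\fc$ is $G$-stable, and
is spanned by the root vectors $e_\gamma$ and its intersection $\ft_\fc$ with
the Lie algebra of a maximal torus. Roots $\gamma\neq\pm\delta$ are linearly
independent on $\ft_\fc$, because the determinant of their Cartan matrix is
$1$, $2$, $3$, or $4$.

\begin{proposition}\label{prop:extend}
Suppose that $\fg$ maps onto a Lie algebra $\fc$ of type $G$. Let $\phi$ be a
rational map from $X$ to a flag variety $Y=G/P$ such that $\fg_x$ maps into
$\fc_{\phi(x)}$ for general $x$. Then $\phi$ is a morphism.
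\end{proposition}

\begin{proof}
Put $Z_Y=\{(y,\xi)\in Y\times\fg\mid\xi\in\fg_y\}$. We claim that
$Z_Y\to\fg$ is quasi-finite outside a subset of codimension at least $2$. By
homogeneity it suffices to show, for the base point $y$, that the closed cone
$B$ of those $\xi\in\fc_y$ for which $y$ is not an isolated zero has
codimension at least $2$ in $\fc_y$.

The determinant of $\xi$ on $T_yY$ vanishes on $B$. On the Borel subalgebra
$\fb\subseteq\fc_y$ this determinant is, up to sign, the product of the
positive roots $\gamma$ with $e_{-\gamma}\notin\fc_y$. If $B$ had codimension
$1$, it would contain the zero set of a factor of the determinant, and hence
one of the hyperplanes $\gamma=0$ of $\fb$. So it would contain $s+e_\gamma$,
where $s$ is general in $\ft_\fc\cap\Ker\gamma$. The zeros of this element are
zeros of its semisimple part $s$. Near $y$ the latter form the projective line
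belonging to $\gamma$, on which $e_\gamma$ has an isolated zero. This proves
the claim.

Let $\sigma:\widetilde X\to X$ be the normalized graph of $\phi$, and let $A$
be very ample on $Y$. Then $\phi^*A\sim\sigma^*D-E$, where $D$ is effective
and $\cO(-E)$ is the pull-back of the base ideal. The divisor $E$ is effective
and $\sigma$-exceptional, and $D$ is nef by Lemma \ref{lem:KW}.

Pull these divisors back to the normal variety
$\widetilde Z=\widetilde X\times_XZ$. By hypothesis there is a morphism
$\widetilde Z\to Z_Y$ over $\fg$. It is proper and generically finite; let
$\widetilde Z\to Z'\to Z_Y$ be its Stein factorization. The image of $E$ in
$Z$, and hence in $\fg$, has codimension at least $2$. By the claim, $E$ is
exceptional over $Z'$. It is also nef over $Z'$, since
$E\sim\sigma^*D-\phi^*A$. By the negativity lemma \cite[Lemma 3.39]{KM}, an
effective exceptional divisor that is relatively nef is zero. So the base
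ideal is trivial.
\end{proof}

\section{The rank one case}\label{sec:one}
Suppose in this section that $\fa$ has toral rank at most $1$. We will show
that $X\cong\PP^1$. The following Lie algebra is the main obstacle.

\begin{example}\label{ex:Witt}
The Witt algebra $W=\Der k[z]/(z^p)$ has basis $e_i=z^{i+1}\pd_z$ for
$-1\le i\le p-2$, with $[e_i,e_j]=(j-i)e_{i+j}$, where $e_i=0$ for $i>p-2$.
For $f=\sum a_iz^i$, Hochschild's formula gives
$(f\pd_z)^p=\psi\cdot f\pd_z$, where $\psi$ is the coefficient of $z^{p-1}$ in
$f^{p-1}$. Hence
\begin{equation}\label{eq:psi}
\psi+a_0^{p-2}a_{p-1}\text{ does not involve }a_{p-1},
\qquad\psi\equiv a_1^{p-1}\pmod{a_0}.
\end{equation}
By \cite{Block68}, $H^2(W,k)$ is spanned by the cocycle
$(e_i,e_j)\mapsto(i^3-i)\delta_{i+j,p}$. So a one-dimensional central
extension of $W$ splits as soon as the lifts of $e_2$ and $e_{p-2}$ commute.
\end{example}

\begin{lemma}\label{lem:dich}
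The Lie algebra $\fm$ is isomorphic to $\sli_2$ or to $W$.
\end{lemma}

\begin{proof}
The semisimple part of $\xi\in\fm$ has the form $\alpha h$, with $\alpha\in k$
and $h\ne0$ toral. Put $\psi(\xi)=\alpha^{p-1}$. The eigenvalues of $\ad\xi$
lie in $\F_p\alpha$, and so do the differences of the eigenvalues on $V$ of a
lift of $\xi$. For large $N$ we have
\begin{equation}\label{eq:ppower}
\xi^{[p]^{N+1}}=\psi(\xi)^{p^N}\xi^{[p]^N}.
\end{equation}

We claim that $\psi$ is an $\fm$-invariant form of degree $p-1$. By
Proposition \ref{prop:isol}, the polynomial $Q(\xi-\chi\one)$ is separable
over $k(\fg)$. Let $\chi_1\ne\chi_2$ be two of its roots. They are integral
over $k[\fg]$. They are also annihilated by $\fg$, since derivations extend
uniquely to separable extensions and $Q$ is invariant. At points where
$\chi_1\ne\chi_2$, the function $(\chi_1-\chi_2)^{p-1}$ takes the value
$\psi(\xi)$. So it is Galois invariant, and is an invariant form on $\fg$. It
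vanishes where $\psi$ does. By continuity it can replace $\psi$ in
(\ref{eq:ppower}) for all $\xi$, and so it equals $\psi$.

Let $J$ be a minimal ideal of $\fm$. By Block's theorem \cite{Block69},
$J\cong S\otimes O$, with $S$ simple and $O$ a truncated polynomial ring. For
$\xi\in J$, the nonzero eigenvalues of $\ad\xi$ are those of its image in $S$.
Hence $\psi|_J$ is nonzero and factors through $S$. The elements of $J$ along
which the derivative of $\psi|_J$ vanishes identically form an ideal of $\fm$.
This ideal contains the kernel of $J\to S$, and it differs from $J$ because
$p\nmid\deg\psi$. So $J=S$.

A second minimal ideal would commute with $S$ and give rise to a
two-dimensional torus. Therefore $S\subseteq\fm\subseteq\Der S$, and $S$ has
absolute toral rank one. By Wilson and Premet, such a simple Lie algebra is
$\sli_2$, $W$, or the Hamiltonian algebra $H(2;\underline1)^{(2)}$; see
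\cite{Wilson,Premet} and \cite[Chapter 9]{Strade}. The first two have only
inner derivations, so it remains to exclude the third.

That algebra is spanned by the derivations
$D_f=\pd_y(f)\pd_z-\pd_z(f)\pd_y$ of $k[y,z]/(y^p,z^p)$, where $f$ is a
monomial other than $y^{p-1}z^{p-1}$. For $u\in k$, put $w=(y+u)(z+1)$ and
$\xi(u)=D_{w^2}=2wD_w\in S$. As $D_w$ is toral and annihilates $w$, we find
$\xi(u)^{[p]}=(2u)^pD_w$, and so $\psi(\xi(u))=(2u)^{p-1}$. But
$d\xi/du=[\pd_y,\xi(u)]$ with $\pd_y\in S$, so the invariance of $\psi$ forces
the derivative of $(2u)^{p-1}$ to vanish. This is absurd.
\end{proof}

\begin{lemma}\label{lem:noWitt}
If $\rho(X)=1$, then $\fm\not\cong W$.
\end{lemma}

\begin{proof}
Suppose that $\fm=W$. As $(\ad e_{p-2})^2W=0$, Lemma \ref{lem:arc} applies to
the inverse image $I$ of $ke_{p-2}$ and a lift $\eta$ of $e_2$. The elements
of $[\eta,I]$ are scalars, so they vanish. By Example \ref{ex:Witt},
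$\fl=W\oplus k1$.

There is a linear form $\mu$ on $W$, the $p$-character of $V$, such that
$\xi^p-\psi(\xi)\xi=\mu(\xi)^p1$ on $V$. For $j\ge1$ we have
$(\ad e_j)^{p-1}=0$, and Lemma \ref{lem:arc} with $I=ke_j+k1$ and $\eta=e_0$
gives $\mu(e_j)=0$. So $\mu$ is a linear combination of $a_0$ and $a_1$.

Write the elements of $\fl$ as $\xi-\chi1$ with $\xi\in W$. On $\cH$ the
coordinate $\chi$ is an eigenvalue of $\xi$, so $Q$ divides
$R=\chi^p-\psi\chi-\mu^p$. By (\ref{eq:psi}), $R$ has degree one in $a_{p-1}$,
with leading coefficient $\chi a_0^{p-2}$, and modulo $a_0$ it is a product of
$p$ distinct linear forms. Hence $Q$ is a scalar multiple of $R$ or of
$R/\chi$. This has two consequences.
\begin{enumerate}[(a)]
\item The open subset $a_0\chi\ne0$ of $\cH$ is the product of
$\mathbb G_m^2$ and an affine space. Its units are the scalar multiples of the
functions $a_0^i\chi^j$.
\item The subset $a_0=0$ of $\cH$ has at least $p-1\ge4$ components
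$D_1,D_2,\dots$, and $\chi$ vanishes identically on at most one of them.
\end{enumerate}

Each $D_i$ is the image of a component of the divisor $a_0=0$ of $Z_0$. As
$a_0$ is linear on the fibres of $Z_0\to X$, at most one of these components
dominates $X$. So we may assume that $D_1$ and $D_2$ are the images of the
pull-backs of prime divisors $E_1$ and $E_2$ of $X$. Since $\rho(X)=1$, there
is a rational function on $X$ with divisor $m_1E_1-m_2E_2$, where $m_1,m_2>0$.
Its norm under the proper generically finite map $Z_0\to\cH$ has divisor
$n_1D_1-n_2D_2$ with $n_1,n_2>0$; see \cite[Proposition 1.4]{Fulton}.

By (a), the norm is a scalar multiple of $a_0^i\chi^j$. By (b), there is a
third component on which $\chi$ is not identically zero, and so $i=0$. But
$\chi^j$ cannot have both a zero and a pole.
\end{proof}

\begin{lemma}\label{lem:kernel}
If a restricted Lie algebra of toral rank one has a restricted homomorphism
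onto $\sli_2$, then the kernel is $p$-nilpotent, and so is the solvable
radical.
\end{lemma}

\begin{proof}
Otherwise the kernel contains a toral element $h\ne0$. The centralizer of $h$
still maps onto $\sli_2$. Lifting a torus to it and adjoining $h$, we obtain a
torus of dimension at least two.
\end{proof}

\begin{proposition}\label{prop:one}
If $(X,\fa)$ is a transitive pair with $\dim X>0$ and $\fa$ has toral rank at
most $1$, then $X\cong\PP^1$ and $\fa=H^0(X,T_X)\cong\sli_2$.
\end{proposition}

\begin{proof}
First let $\rho(X)=1$. Then $\fm=\sli_2$, and so $\fl=\sli_2\oplus k1$. Each
nilpotent $c\in\sli_2$ satisfies $(\ad c)^3=0$ and $[\eta,c]=c$ for some
$\eta$. By Lemma \ref{lem:arc}, the $p$-character of $V$ vanishes on these
elements, and so it is zero. Put $q=-\det$ on $\sli_2$. In the coordinates
used above, $Q$ divides $\chi^p-q^{(p-1)/2}\chi$. Hence we may take
$Q=\chi^2-i^2q$ with $i\in\F_p^\times$.

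Let $\fq_x$ be the image of $\fg_x$ in $\sli_2$. The restriction of $q$ to
$\fq_x$ has rank at most one. For general $x$ it is nonzero, because the
$\fq_x$ cover $\sli_2$. So the general $\fq_x$ is a Borel subalgebra or a
torus. In the first case, let $\phi(x)\in\PP^1$ be its fixed point. In the
second, the eigenline in $k^2$ for the eigenvalue $\chi/i$ defines a rational
map from $Z_0$ to $\PP^1$. It takes at most two values on a general fibre of
$Z_0\to X$, so it is constant there and descends to a rational map $\phi$ on
$X$.

In both cases $\phi$ is a morphism by Proposition \ref{prop:extend}. It is not
constant, again because the $\fq_x$ cover $\sli_2$. As $\rho(X)=1$, the Fano
variety $X$ is a curve, so $X\cong\PP^1$. Since $\fa$ is not solvable, it is
all of $\sli_2$.

In general, take $X\to X_1$ as in Lemma \ref{lem:KW}. Then $X_1\cong\PP^1$ and
$\fa$ maps onto $\sli_2$. The stabilizer in $\fa$ of a point of $X_1$ is
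solvable by Lemma \ref{lem:kernel}. It generates the tangent bundle of the
fibre, whose Euler characteristic is $e(X)/2\ne0$. By Theorem \ref{th:ss}, the
fibre is a point.
\end{proof}

\section{The general case}\label{sec:gen}
We now drop the assumption on the toral rank. Let $\ft$ be a torus of maximal
dimension in $\fg$, with centralizer $\fh$ and weight spaces $\fg_\gamma$. The
weights lie in the $\F_p$-space of restricted characters of $\ft$. For
$\gamma\ne0$, the centralizer of $\Ker\gamma$ is
$\fg(\gamma)=\bigoplus_{i\in\F_p}\fg_{i\gamma}$. By an \emph{edge} we mean a
positive-dimensional component of some $X^{\Ker\gamma}$. The edges form a
graph of the kind familiar from \cite{GKM}.

\begin{proposition}\label{prop:edges}
The set $X^\ft$ is finite. Every edge $C$ is a projective line containing two
points of $X^\ft$, at which its tangent weights are $\gamma$ and $-\gamma$,
say. The homomorphism $\fg(\gamma)\to H^0(C,T_C)\cong\sli_2$ is surjective,
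with kernel $\rad\fg(\gamma)$. The union of $X^\ft$ and the edges is
connected.
\end{proposition}

\begin{proof}
Let $x$ be an isolated point of $X^\ft$, let $\fs$ be a subtorus of
codimension one, and let $C$ be the component of $X^\fs$ through $x$. A
generator of $\ft$ has an isolated zero on $C$. So $C$ forms a transitive pair
with the image of the centralizer of $\fs$. Modulo $\fs$, this centralizer has
toral rank one. By Proposition \ref{prop:one} and Lemma \ref{lem:kernel}, $C$
is a point or an edge with the stated properties. In the latter case its
second fixed point is also isolated in $X^\ft$, as $X^\ft\subseteq X^\fs$.

Note that $\dim\ft\ge2$, as $\fa$ is not nilpotent and $\rho\geq1$. Choose a
line in $\PP(\ft)$ that avoids all subtori of codimension two. The
projectivized bundle $\PP(Z)$ is irreducible and complete, and maps onto
$\PP(\fg)$. By \cite[Theorem 2.1]{FL}, the inverse image of every line under
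such a map is connected. For our line, the projection of this inverse image to
$X$ is the union of all $X^\fs$ with $\fs$ of codimension one. This union is
therefore connected.

Distinct components of the various $X^\fs$ meet only in $X^\ft$. Starting from
the isolated point of Proposition \ref{prop:isol} and applying the first
paragraph repeatedly, we therefore reach all of them.
\end{proof}

In particular, for $x\in X^\ft$ we have $\fh\subseteq\fg_x$, and the weights
of $\fg/\fg_x$ are the tangent weights of the edges at $x$. They have
multiplicity one, and no two are proportional.

Let $C$ be an edge from $x$ to $y$, with weight $\gamma$ at $x$, and let $L$
be any line bundle. Then $\fg(\gamma)$ acts on $L|_C$ through $\sli_2\oplus k$,
where $\sli_2$ acts by the standard linearization and $k$ by scalars. The
spaces $\fg_{\pm\gamma}$ map onto the two root spaces of $\sli_2$, and
$\fg_{i\gamma}$ maps to zero for $i\ne0,\pm1$. Extend $\gamma$ to $\fh$ by
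means of the action on $T_xC$. For $a\in\fg_\gamma$ and $b\in\fg_{-\gamma}$ we
then have
\begin{equation}\label{eq:edge}
\chi_{x,L}-\chi_{y,L}=(L\cdot C)\gamma\ \text{ on }\fh,\qquad
\chi_{x,L}([a,b])=\tfrac12(L\cdot C)\,\gamma([a,b]).
\end{equation}

Let $\Psi$ be the set of tangent weights of those edges on which some line
bundle has degree prime to $p$. Let $\fr_0\subseteq\fh$ be the common kernel
of all $\chi_{x,L}$ with $x\in X^\ft$. It contains $[\fh,\fh]$ and the
$p$-nilpotent elements of $\fh$, so $\fh/\fr_0$ is a quotient of the torus
$\ft$. For $\gamma\ne0$, put
\[
\fr_\gamma=\fg_\gamma\cap\rad\fg(\gamma)\ \text{ if }\gamma\in\Psi,
\qquad\fr_\gamma=\fg_\gamma\ \text{ otherwise}.
\]
Subspaces of this kind are standard in the classification of modular Lie
algebras; cf.~\cite{BW}.

\begin{lemma}\label{lem:roots}
Let $\gamma\ne0$.
\begin{enumerate}[\rm(i)]
\item We have $[\fr_\gamma,\fg_{-\gamma}]\subseteq\fr_0$, and
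$a^{[p]}\in\fr_0$ for all $a\in\fg_\gamma$.
\item If $\gamma\in\Psi$, then $\Psi\cap\F_p\gamma=\{\pm\gamma\}$,
$\gamma(\fr_0)=0$, and $\dim\fg_\gamma/\fr_\gamma=1$. The image of
$[\fg_\gamma,\fg_{-\gamma}]$ in $\fh/\fr_0$ is spanned by a toral element
$H_\gamma$ with $\gamma(H_\gamma)=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in X^\ft$. If no edge at $x$ has weight in $\F_p\gamma$, then
$\chi_{x,L}$ is a restricted character of all of $\fg(\gamma)$. It vanishes on
$[\fg_\gamma,\fg_{-\gamma}]$, on $\fg_\gamma=[\ft,\fg_\gamma]$, and on the
$p$-th powers of elements of $\fg_\gamma$. If there is such an edge $C$, then
$a\in\fg_\gamma$ acts on $L|_C$ as a nilpotent element of $\sli_2$, so
$a^{[p]}$ acts as zero. If moreover $a\in\fr_\gamma$, then either $a$ acts as
zero, or $C$ has weights $\pm\gamma\notin\Psi$ and $p\mid L\cdot C$. With
(\ref{eq:edge}), this proves (i).

All edges with weight in $\F_p\gamma$ give the same quotient
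$\fg(\gamma)/\rad\fg(\gamma)\cong\sli_2$. Hence (ii) follows from
(\ref{eq:edge}). The element $H_\gamma$ is toral because each
$\chi_{x,L}(H_\gamma)$ is $0$ or $\pm L\cdot C$, and so lies in $\F_p$.
\end{proof}

To obtain reflections, we choose $\ft$ generically. Put $r=\dim\ft$, take $N$
large, and let $U\subseteq\fg$ be the nonempty open set on which
$\xi^{[p]^N},\dots,\xi^{[p]^{N+r-1}}$ are linearly independent. For $\xi\in U$
these elements span a torus $\ft_\xi$. The toral elements of the $\ft_\xi$
form an \'etale local system of $\F_p$-spaces on $U$. Its monodromy group is
the analogue of the Weyl group studied in \cite{BFS}.

Extend scalars to an algebraic closure $K$ of $k(\fg)$, let $\xi\in\fg_K$ be
the generic element, and from now on take $\ft=\ft_\xi$. We omit the subscript
$K$. The group $\Gamma=\Aut(K/k(\fg))$ acts semilinearly on $X$, on its line
bundles, and on $\fg$, and it fixes $\xi$. So it preserves $\ft$, $\fr_0$, and
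$\Psi$, and permutes the $\fg_\gamma$, $\fr_\gamma$, and $H_\gamma$ according
to its action on the weights.

\begin{lemma}\label{lem:refl}
For each $\gamma\in\Psi$ there is $s_\gamma\in\Gamma$ such that
\[
s_\gamma\beta=\beta-\beta(H_\gamma)\gamma,\qquad
s_\gamma H=H-\gamma(H)H_\gamma
\]
for all $\beta$ in the $\F_p$-span of $\Psi$ and all toral $H\in\fh/\fr_0$.
\end{lemma}

\begin{proof}
The group $\Gamma$ acts on the toral elements of $\ft$ through the full
monodromy group, which does not change on passing from $k$ to $K$. Restrict
the local system to $U_K\cap\fg(\gamma)$, which is connected and contains
$\xi$.

For $\eta$ in this set, $\ft_\eta+\Ker\gamma$ is a torus, so
$\Ker\gamma\subseteq\ft_\eta$. By Lemma \ref{lem:kernel},
$\ft_\eta/\Ker\gamma$ maps isomorphically onto the line spanned by the image
$\bar\eta$ of $\eta$ in $\sli_2$. The toral elements of this line are the
$\F_p$-multiples of $\bar\eta/\sqrt{-\det\bar\eta}$. As the determinant is not
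a square, some element of the monodromy group is trivial on $\Ker\gamma$ and
sends $\gamma$ to $-\gamma$. Let $s_\gamma\in\Gamma$ induce it. Then
$s_\gamma H_\gamma=H_{-\gamma}=-H_\gamma$, and the formulas follow.
\end{proof}

\begin{lemma}\label{lem:string}
There are no $\delta,\eps\in\Psi$ with $\eps+\F_p\delta\subseteq\Psi$.
\end{lemma}

\begin{proof}
Suppose there are. They are linearly independent, as $0\notin\Psi$. Let
$\beta\in\eps+\F_p\delta$. By Lemma \ref{lem:roots}(ii), $\delta+j\beta$
belongs to $\Psi$ precisely for $j=0,\pm1$. So the map
$j\mapsto-j-\delta(H_\beta)$ induced by $s_\beta$ preserves $\{0,\pm1\}$.
Summing over this set gives $3\delta(H_\beta)=0$. Thus $s_\beta$ fixes
$\delta$, and hence $H_\delta$, which means that $\beta(H_\delta)=0$. This
cannot hold for both $\beta=\eps$ and $\beta=\eps+\delta$.
\end{proof}

\begin{proposition}\label{prop:classical}
The subspace $\fr=\bigoplus_\gamma\fr_\gamma$ is an ideal of $\fg$. The
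quotient $\fc$ of $\fg/\fr$ by its centre is of type $G$, for a semisimple
adjoint group $G$ whose roots are identified with $\Psi$.
\end{proposition}

\begin{proof}
We begin with an observation. Suppose that $\delta,\eps\in\Psi$ are linearly
independent and $\delta(H_\eps)\eps(H_\delta)=4$. Put
$\nu=\frac12\delta(H_\eps)\eps-\delta$. Then $\nu$ vanishes on $H_\delta$ and
$H_\eps$, and $\tau=s_\eps s_\delta$ fixes $\nu$ and sends $\delta$ to
$\delta+2\nu$. In view of Lemmas \ref{lem:string} and \ref{lem:roots}(ii), it
follows that
\begin{equation}\label{eq:affine}
\delta+\F_p\nu\subseteq\Psi,\qquad\nu\notin\Psi,\qquad 2\delta+\nu\notin\Psi.
\end{equation}

We claim that $H_\delta$ and $H_\eps$ are linearly independent whenever
$\delta$ and $\eps$ are. If not, the observation applies and $\tau$ fixes
$H=H_\delta$. So $H_{\delta+j\nu}=H$ for all $j$. Choose $e,f$ of weights
$\pm\delta$ and $e',f'$ of weights $\pm(\delta+\nu)$ with
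$[e,f]\equiv[e',f']\equiv H$ modulo $\fr_0$. The Jacobi identity gives
\begin{multline*}
[[[e',f],e],f']+[[[e,f'],e'],f]\\
=[[[e,f],e'],f']+[[[e',f'],e],f]+[[e',e],[f,f']].
\end{multline*}
As $[e',e]\in\fg_{2\delta+\nu}=\fr_{2\delta+\nu}$, the right hand side is
congruent to $4H\ne0$. Therefore
$[\fg_\nu,\fg_\delta]\not\subseteq\fr_{\delta+\nu}$ or
$[\fg_{-\nu},\fg_{\delta+\nu}]\not\subseteq\fr_\delta$. Replacing
$(\delta,\nu)$ by $(\delta+\nu,-\nu)$ if necessary, we assume the former.
Applying the powers of $\tau$, we find
\[
[\fg_\nu,\fg_{\delta+j\nu}]\not\subseteq\fr_{\delta+(j+1)\nu}
\qquad(j\in\F_p).
\]
Let $a\in\fg_\nu=\fr_\nu$. For $b\in\fr_{\delta+j\nu}$ and
$c\in\fg_{-\delta-(j+1)\nu}$, both terms on the right of
\begin{equation}\label{eq:jacobi}
[[a,b],c]=[a,[b,c]]-[b,[a,c]]
\end{equation}
lie in $\fr_0$. So $\ad a$ maps $\fr_{\delta+j\nu}$ into
$\fr_{\delta+(j+1)\nu}$, and induces maps between the consecutive lines
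$\fg_{\delta+j\nu}/\fr_{\delta+j\nu}$. For general $a$, all $p$ of these maps
are nonzero. Then $\delta(a^{[p]})\ne0$, contrary to Lemma \ref{lem:roots}.
This proves the claim.

Next we show that $\fr$ is an ideal. It is stable under $\fh$, and it contains
$[\fr_0,\fg]$ and $[\fr_\gamma,\fg_{-\gamma}]$ by Lemma \ref{lem:roots}. It
remains to prove that $[a,b]\in\fr_\eps$ for $a\in\fr_\gamma$ and
$b\in\fg_\delta$, where $\gamma,\delta\ne0$ and $\eps=\gamma+\delta\in\Psi$.
If $\delta\in\F_p\eps$, this holds because $a\in\rad\fg(\eps)$. Otherwise take
$c\in\fg_{-\eps}$ in (\ref{eq:jacobi}). Modulo $\fr_0$, the left hand side is
a multiple of $H_\eps$. The right hand side is a multiple of $H_\delta$ if
$\delta\in\Psi$, and is zero if not. By the claim both sides vanish, so
$[a,b]\in\fr_\eps$.

Thus $\fg/\fr$ is spanned by $\fh/\fr_0$ and one root vector $e_\gamma$ for
each $\gamma\in\Psi$. Now (\ref{eq:affine}) cannot occur at all, for
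$e_{\delta+\nu}$ would commute with $e_{\pm\delta}$ although
$(\delta+\nu)(H_\delta)=2$. So independent elements $\delta,\eps$ of $\Psi$
remain independent on the span of the $H_\gamma$. The proof of Lemma
\ref{lem:string} therefore also applies to the restrictions of the roots to
this span.

The derived algebra $\fc'$ of $\fc$ is spanned by the images of the $e_\gamma$
and $H_\gamma$. It is perfect and has trivial centre. It has an abelian Cartan
subalgebra acting diagonally, opposite root spaces have a one-dimensional
bracket, and no string of roots has length $p$. These are the Mills--Seligman
axioms, which for $p>3$ characterize the direct sums of classical simple Lie
algebras with their usual root decompositions; see \cite[Chapter II]{Sel}. So
$\fc'=[\Lie G,\Lie G]$ for an adjoint group $G$ with roots $\Psi$. Finally,
$\fc$ acts faithfully on $\fc'$. The image of $\fh$ acts by diagonal
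derivations, which are determined by their values on the simple root vectors
and so belong to $\Lie G$.
\end{proof}

\begin{proposition}\label{prop:general}
If $(X,\fa)$ is a transitive pair, then $\fa$ is of type $G$ for some
semisimple adjoint group $G$, and $X$ is $\fa$-equivariantly isomorphic to a
flag variety $G/P$.
\end{proposition}

\begin{proof}
Fix $x\in X^\ft$ and let $\fq$ be the image of $\fg_x$ in $\fc$. It contains
$\ft_\fc$ and, for every root $\gamma$, at least one of $e_{\pm\gamma}$. The
structure constants of a Chevalley basis are prime to $p$, so the roots of
$\fq$ form a parabolic subset. Hence $\fq=\fc\cap\Lie P$ for a reduced
parabolic subgroup $P$. As $[\ft_\fc,e_\gamma]=Ke_\gamma$, no further root
vector normalizes $\fq$. So the orbit of $\fq$ in the Grassmannian of $\fc$ is
$G/P$.

These data descend to $k$. Indeed, the kernel of $\fg\to\fc$ is the
intersection of the annihilators of the simple ideals of $\fc'$. These are
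composition factors of the adjoint module $\fg$, so their annihilators are
defined over the algebraically closed field $k$. Also $G$ is the identity
component of the automorphism group of $\fc'$ \cite{Steinberg}. So $G$ and the
orbit $G/P$ are defined over $k$.

The zeros of $\xi$ are the points of $X^\ft$. Thus $(x,\xi)$ is a geometric
generic point of $Z$, and $x$ is one of $X$. Sending a point to the image of
its stabilizer therefore defines a $\fg$-equivariant rational map $\phi$ from
$X$ to $G/P$ over $k$. By Proposition \ref{prop:extend} it is a morphism. As
$\fc$ generates the tangent bundle of $G/P$, this morphism is smooth and
surjective.

We now compare Picard numbers. Suppose that $\chi_{x,L}(H_\gamma)=0$ for all
$\gamma\in\Psi$. By (\ref{eq:edge}) and the definition of $\Psi$, the degree
of $L$ on every edge at $x$ is divisible by $p$. So $\chi_{y,L}=\chi_{x,L}$ on
$\fh$ for the neighbours $y$ of $x$, and by connectedness for all
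$y\in X^\ft$. This says that all conjugates of $\chi_L$ over $k(\fg)$
coincide. Since $\chi_L$ is separable over $k(\fg)$, integral over $k[\fg]$,
and homogeneous of degree one, it is a linear form on $\fg$. By Lemma
\ref{lem:linear}, $L\in p\Pic X$.

Choose simple roots $\alpha$ such that all $e_\alpha$ lie in $\fq$. By Lemma
\ref{lem:refl}, every $H_\gamma$ is a linear combination of the $H_\alpha$. If
$e_{-\alpha}\in\fq$, then $H_\alpha$ is represented by a commutator in
$\fg_x$, so $\chi_{x,L}(H_\alpha)=0$ for all $L$. The number of remaining
simple roots is $\rho(G/P)$. The values $\chi_{x,L}(H_\alpha)$ at these roots
define a homomorphism
\[
\Pic X\longrightarrow\F_p^{\,\rho(G/P)}
\]
whose kernel lies in $p\Pic X$. Hence $\rho(X)\le\rho(G/P)$.

So $\phi^*\Pic(G/P)$ has finite index in $\Pic X$, and $\phi$ contracts no
curve. It is therefore finite and \'etale. As $G/P$ is simply connected,
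$\phi$ is an isomorphism. The kernel of $\fg\to\fc$ now acts trivially on $X$,
and it contains the central torus $k^\rho$, so $\fa=\fc$.
\end{proof}

\section{The ordinary case}\label{sec:ord}
It remains to show that $e(X)\ne0$ when $X$ is ordinary and Fano. We work over
$\overline\F_p$, with all objects defined over a sufficiently large field
$\F_q$, and with $\overline{\mathbb Q}_\ell$-cohomology. Fix a valuation $v$
of $\overline{\mathbb Q}$ with $v(q)=1$. The cohomology of a smooth projective
variety is graded by \emph{slope}, the valuation of the Frobenius eigenvalue.
Divisor classes have slope $1$.

\begin{lemma}\label{lem:gap}
Let $Y$ be smooth and projective, and let $a,b$ be the pull-backs of the two
hyperplane classes under a morphism $Y\to\Pi=\PP^N\times\PP^N$. Let $E$ be the
part of $H^d(Y)$ of slope $s$, and suppose that the slope $s-1$ does not occur
in $H^{d-2}(Y)$. Let $m\ge0$ and $r\ge2$. If multiplication by $a^{m+r}b^m$
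and by $a^mb^{m+r}$ is injective on $E$, then so is multiplication by
$a^{m+r-1}b^{m+1}$.
\end{lemma}

\begin{proof}
We use the decomposition theorem, the hard Lefschetz theorem, and Artin
vanishing for perverse sheaves; see \cite[\S\S4.1, 5.3, 5.4]{BBD}.

Let $\cP$ be a pure perverse sheaf on $\Pi$, and let $\Lambda$ be the product
of general linear subspaces of codimensions $i$ and $i'$. Then
$\cP|_\Lambda[-i-i']$ is pure and perverse, by generic base change. We claim
that the restriction $H^*(\Pi,\cP)\to H^*(\Lambda,\cP)$ has the same kernel as
$a^ib^{i'}$, and that its image has a complement stable under $a$ and $b$.

Let $B$ be the product of Grassmannians parametrizing $\Lambda$, and let
$I\subseteq\Pi\times B$ be the incidence variety. The direct image on $B$ of
the pull-back of $\cP$ to $I$ is a sum of shifted simple perverse sheaves. Its
general stalk $H^*(\Lambda,\cP)$ is a semisimple monodromy representation, and
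the monodromy commutes with $a$ and $b$. As $I\to\Pi$ is a bundle of products
of Grassmannians, $H^*(I,\cP)$ is generated over $H^*(B)$ by $H^*(\Pi,\cP)$.
So the image of the restriction is the sum of the stalks of the constant
summands. This is the space of monodromy invariants, and the other isotypic
components provide the complement.

Multiplication by $a^ib^{i'}$ factors through the restriction. Conversely, if
$u$ has nonzero restriction, its pull-back to $I$ has a nonzero component in
$H^0$ of a constant summand. Its product with the point class of $B$ is then
nonzero. So this product pairs nontrivially with a class with coefficients in
the dual of $\cP$, and by the generation statement that class may be taken
from $\Pi$. By the projection formula, $a^ib^{i'}u\neq0$. This proves the
claim.

Next we show that
\begin{equation}\label{eq:MV}
\Ker(a^{m+r-1}b^{m+1})=\Ker(a^{m+r-1}b^m)+\Ker(a^mb^{m+1})
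\end{equation}
on $H^j(\Pi,\cP)$ for $j\le-2m-r$. By the claim with $i=i'=m$, we may restrict
to $\Lambda$ and assume that $m=0$. Let $\Lambda_1$ and $\Lambda_2$ be general
of codimensions $(r-1,0)$ and $(0,1)$. The complement of their union is
covered by $r-1$ affine open sets, so its compactly supported cohomology with
coefficients in $\cP$ vanishes in degrees below $2-r$. Hence $H^j(\Pi,\cP)$
maps onto $H^j(\Lambda_1\cup\Lambda_2,\cP)$. If $a^{r-1}bu=0$, then $u$
vanishes on $\Lambda_1\cap\Lambda_2$ by the claim. By Mayer--Vietoris, there
is $u'\in H^j(\Pi,\cP)$ that agrees with $u$ on $\Lambda_1$ and vanishes on
$\Lambda_2$. Then $a^{r-1}(u-u')=0$ and $bu'=0$, which gives (\ref{eq:MV}).

By relative hard Lefschetz and \cite{Del}, the direct image of the constant
sheaf under $Y\to\Pi$ is, already over $\F_q$, a sum of shifted pure perverse
sheaves. So we may take $E$ to be the slope $s$ part of some $H^j(\Pi,\cP)$,
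with $E\ne0$ and with no slope $s-1$ in $H^{j-2}(\Pi,\cP)$. Hard Lefschetz
gives $j\le0$, and shows that the slope $s-j+1$ does not occur in
$H^{2-j}(\Pi,\cP)$. So every monomial of degree $1-j$ in $a,b$ annihilates
$E$, whence $2m+r\le-j$. Now (\ref{eq:MV}) applies. Both kernels on its right
hand side have zero slope $s$ part, and so the same holds on the left.
\end{proof}

The proof of the next result is that of \cite[Theorem 2.1 and Lemma 2.2]{JL},
with Lemma \ref{lem:gap} replacing the positivity argument used there.

\begin{proposition}\label{prop:slopes}
If $X$ is a smooth Fano variety over $\overline\F_p$ with nef tangent bundle,
then $H^i(X)$ is purely of slope $i/2$ for every $i$.
\end{proposition}

\begin{proof}
Such varieties are simply connected, and their extremal contractions are
smooth, with targets and fibres of the same kind
\cite[Corollary 1.4, Theorems 1.5, 1.6]{KW}. By the Leray spectral sequence
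and induction, we may assume that $\rho(X)=1$. Put $n=\dim X$. As $X$ is
rationally chain connected, the decomposition of the diagonal \cite{BS} shows
that $H^2(X)$ is spanned by an ample class $h$. So $H^{2n-2}(X)$ is spanned by
$h^{n-1}$.

Let $\mathcal U\to\mathcal M$ be a full family of rational curves of minimal
degree. All its members are free. Hence $\mathcal M$ is smooth and projective,
$\mathcal U\to\mathcal M$ is a $\PP^1$-fibration, and the evaluation
$\mathcal U\to X$ is smooth; see \cite[II.2--3]{Kollar}. Its fibre $F$ is
connected, since $X$ is simply connected. For the same reason, and by
\cite{Del}, the Leray--Hirsch theorem holds for $\mathcal U\to X$. Moreover,
$H^*(\mathcal U)=H^*(\mathcal M)\oplus hH^*(\mathcal M)$. In particular,
$H^*(\mathcal M)$ maps onto $H^*(F)$.

Suppose that the proposition fails. By Poincar\'e duality, some slope in some
$H^i(X)$ exceeds $i/2$. Give a class of degree $i$ and slope $s$ the weight
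$s-i/2-\theta i$. Choose $\theta>0$ such that all weights on $H^*(X)$ are at
most $0$ and some class $\alpha\ne0$ of positive degree has weight $0$. Then
$h$ has weight $-2\theta$. On $\mathcal U$ write $\alpha=\alpha_0+h\alpha_1$
with $\alpha_0,\alpha_1\in H^*(\mathcal M)$, so that $\alpha_1$ has weight
$2\theta$.

Let $\omega$ be the largest weight on $H^*(F)$, and $d$ the least degree in
which it occurs. Lift the corresponding part of $H^d(F)$ isomorphically to a
subspace $E\subseteq H^d(\mathcal M)$ of weight $\omega$. No weight on
$H^*(\mathcal U)$ exceeds $\omega$, so $\alpha_1E=0$.

The variety $C_1=\mathcal U\times_{\mathcal M}\mathcal U$ has two smooth maps
to $X$. Let $C_m=C_1\times_X\dots\times_XC_1$ be the variety of chains with
$m$ links, with $C_0=X$. Write $\sigma,\tau:C_m\to X$ for the end points, and
put $a=\sigma^*h$ and $b=\tau^*h$. As spaces graded by degree and slope,
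\[
H^*(C_m)\cong H^*(X)\otimes\bigl(H^*(F)\otimes H^*(\PP^1)\bigr)^{\otimes m}.
\]
So the largest weight on $H^*(C_m)$ is $m\omega$, and the part of degree $md$
and weight $m\omega$ is $E^{\otimes m}$. In particular, $E^{\otimes m}$
satisfies the slope hypothesis of Lemma \ref{lem:gap}. On $C_1$ we have
$\sigma^*\alpha-\tau^*\alpha=(a-b)\alpha_1$. Summing over the links gives
\begin{equation}\label{eq:chain}
(\sigma^*\alpha-\tau^*\alpha)E^{\otimes m}=0.
\end{equation}

We show by induction that $a^nb^m$ is injective on $E^{\otimes m}$ for
$0\le m\le n$. This is clear for $m=0$. Suppose it holds for some $m<n$.
Reversing the chains, we see that $a^mb^n$ is injective too. Hence so is
$a^{n-1}b^{m+1}$, trivially if $m=n-1$ and by Lemma \ref{lem:gap} otherwise.

Write $C_{m+1}=C_1\times_XC_m$ and consider
$u=\sum w_i\otimes u_i$, where the $w_i$ form a basis of $E$ and
$u_i\in E^{\otimes m}$. Let $w_i'\in H^*(\mathcal M)$ restrict on $F$ to
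classes dual to the $w_i$. On $C_1$, the class $a^nw_iw_j'$ is zero for
$i\ne j$. For $i=j$ its direct image under $\tau$ is a nonzero multiple of the
class of a curve, and so of $h^{n-1}$. Thus the direct image of
$w_j'a^nb^{m+1}u$ on $C_m$ is a nonzero multiple of $a^{n-1}b^{m+1}u_j$. If
$a^nb^{m+1}u=0$, then all $u_j$ vanish. This completes the induction.

Finally, choose $\alpha'\in H^*(X)$ with $\alpha\alpha'=h^n$, and multiply
(\ref{eq:chain}) for $m=n$ by $\sigma^*\alpha'\cdot b^n$. As
$\alpha h^n=0$, we obtain $a^nb^nE^{\otimes n}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that $X$ is Fano and ordinary. Spread $X$ out over a finitely
generated $\F_p$-algebra. Ordinarity is an open condition \cite{Ill}, so some
geometric closed fibre $X_0$ is an ordinary Fano variety with globally
generated tangent bundle. The crystalline slopes of an ordinary variety are
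integers \cite[\S7]{BK}, and they agree with the slopes used above \cite{KaM}.
By Proposition \ref{prop:slopes}, $X_0$ has no odd cohomology. Hence
$e(X)=e(X_0)>0$.

In both cases of the theorem, therefore, $(X,H^0(X,T_X))$ is a transitive
pair, and $X$ is a flag variety by Proposition \ref{prop:general}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BR}]
Let $\fa$ be the Lie algebra of vector fields tangent to the fibres of
$X\to M$. As $T_M$ is trivial, a vector field that is vertical at one point is
vertical everywhere. So $\fa$ generates the tangent bundle of every fibre. By
Theorem \ref{th:main} one fibre is a flag variety. All fibres then have
nonzero Euler characteristic, and Proposition \ref{prop:general} applies to
each of them.

The kernel of the action of $\fa$ on a fibre is thus an intersection of
annihilators of composition factors of $\fa$. There are finitely many such
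ideals. One of them occurs over a dense subset $M'$ of $M$, and so is zero.
Hence $\fa$ is of type $G$, and $\fa_x$ is parabolic for all $x$ over $M'$.
The morphism $x\mapsto\fa_x$ therefore maps $X$ to a single closed orbit $G/P$
in a Grassmannian. The resulting map $X\to M\times G/P$ is \'etale by
equivariance, and is an isomorphism over the points of $M'$. So it is an
isomorphism.
\end{proof}

\end{document}
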